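# Critical Signal Strength for Monotone Graph Invariants

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study confidence bounds for a monotone invariant of the graph of a Gaussian graphical model with $d$ nodes, sparsity $s$ and $n$ samples. Lu, Neykov and Liu (2017) built intervals that match an oracle who sees every edge of strength $C\sqrt{\log d/n}$. They proved a lower bound for invariants with a special geometric structure, and asked whether other invariants need less signal. We determine the critical signal strength of every monotone invariant up to a constant factor, for all $n$ and $s$. When $s^2\log d=o(n)$ we also find the sharp range of the constant. For $s=d^{o(1)}$, every critical strength lies asymptotically between $\sqrt2$ and $2+\sqrt2$ times $\sqrt{\log d/n}$, and every value in this range occurs if $s\to\infty$. A corresponding result holds for polynomial sparsity. The main tool is a bounded-degree version of the spectral Aanderaa–Karp–Rosenberg theorem.

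## 1 Introduction

The graph of a Gaussian graphical model is the support of its precision matrix $\Theta$. Recovering it requires every edge to be strong. One often wants only a summary $\mathcal I$ of the graph, such as its maximum degree or its number of components. If $\mathcal I$ is monotone, one can ask for a lower confidence bound that is valid whatever the edge strengths, and that is at least the value of $\mathcal I$ on the edges of strength $\mu$ or more. We call the smallest such $\mu$ the *critical signal strength* $\mu^*(\mathcal I)$.

Lu, Neykov and Liu (2017), henceforth LNL, showed that their skip-down algorithm achieves $\mu=C\sqrt{\log d/n}$ for every monotone invariant. They assume a bootstrap condition, which holds when $\log^6(dn)+s^2\log^4(dn)=o(n)$. Their lower bound (Theorem 6.1 there) requires a graph on $O(1)$ vertices, many disjoint copies of it, and a hollow supergraph on $o(\sqrt d)$ vertices, which together realize the two ends of the range of $\mathcal I$. They verify this for three invariants, and their constants are unspecified.

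Other lower bounds also start from a construction supplied for the property at hand. Neykov, Lu and Liu (2019) use a base graph of bounded degree and a well-separated family of edges to add or delete. Neykov and Liu (2019) treat Ising models. The literature on planted subgraphs takes the null graph to be empty (Addario-Berry et al., 2010; Choi, Patil and Rinaldo, 2026). Sharp thresholds of the form $\sqrt{2\log a}+\sqrt{2\log b}$ are known for recovering the support of a vector (Butucea et al., 2018; Gao and Stoev, 2020). We know of no earlier lower bound that covers all monotone invariants.

The contributions are as follows.

- **Rates.** For every monotone invariant, $\mu^*\asymp\sqrt{\log d/n}\wedge\Delta_0^{-1}$, where $\Delta_0$ is the least maximum degree at which the invariant changes value. The second term only reflects that the parameter space has no room for $\Delta_0$ stronger edges at one node. Apart from this degenerate case, no invariant has a critical strength of smaller order.

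- **Sharp Constants.** If $s^2\log d=o(n)$ and $\Delta_0\le0.95s$, then $\sqrt n\,\mu^*$ lies asymptotically in
$$\Big[\sqrt{2\log(ds)},\ \sqrt{2\log(ds)}+2\sqrt{\log d}\Big].$$
Every point is attained when $s\to\infty$. We give the exact value for the three invariants of LNL.

- **Fundamental Limits.** We bound $\mu^*$ from below by a two-sided notion of sensitivity. We then show that every monotone property is highly sensitive among graphs of bounded degree.

### 1.1 Notation

A graph on $V=\{1,\dots,d\}$ is identified with its edge set. We write $|G|$ for its number of edges, $d_{\max}(G)$ for its maximum degree and $A_G$ for its adjacency matrix. For a matrix, $\|\cdot\|_1$ is the largest absolute column sum, $\|\cdot\|_{\max}$ the largest absolute entry and $\|\cdot\|_2$ the operator norm. Throughout, $\ell=\sqrt{\log d}$. Limits are taken as $d\to\infty$, and $n$, $s$ and $\mathcal I$ may depend arbitrarily on $d$.

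### 1.2 Paper Organization

Sections 2 and 3 give the definitions and the confidence bounds. Section 4 states the main results, and Section 5 presents the lower bound framework. Section 6 lists what remains open. The proofs are in Sections S.1–S.4.

## 2 Preliminaries on Graph Theory

Let $2\le s\le d$ and $\Delta=s-1$. Let $\mathcal G_\Delta$ be the set of graphs with maximum degree at most $\Delta$.

**Definition 2.1.** A *monotone invariant* is an integer-valued function $\mathcal I$ of graphs on $V$ that is unchanged by relabeling and does not decrease when edges are added. A *monotone property* is a monotone invariant with values in $\{0,1\}$. Put
$$\Delta_0=\min\{d_{\max}(G):\mathcal I(G)>\mathcal I(\varnothing)\},\qquad\sigma=s-\Delta_0 .$$
We call $\mathcal I$ *nontrivial* if it is not constant on $\mathcal G_\Delta$, that is, if $\sigma\ge1$.

Each integer $k$ gives a monotone property $\mathcal P_{\mathcal I,k}=\mathbb 1\{\mathcal I>k\}$. Let $\operatorname{cert}(\mathcal I)$ be the least number such that every $G\in\mathcal G_\Delta$ has a subgraph with at most that many edges and the same value of $\mathcal I$. Always $\operatorname{cert}(\mathcal I)\le ds$.

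The three invariants of LNL are the maximum degree $\mathcal I_{\rm Deg}$, the negative number of components $\mathcal I_{\rm Conn}$ and the negative number of isolated nodes $\mathcal I_{\rm Iso}$. All have $\Delta_0=1$. A largest star shows that $\operatorname{cert}(\mathcal I_{\rm Deg})\le s$. A spanning forest shows that $\operatorname{cert}\le d$ for the other two.

## 3 Inferential Methods for Graph Invariants

We observe $X_1,\dots,X_n$ i.i.d. from $N(0,\Sigma)$. As in LNL, $\Theta=\Sigma^{-1}$ belongs to
$$\mathcal U_s=\Big\{\Theta=\Theta^T:\ \lambda_{\min}(\Theta)\ge1/\rho,\ \|\Theta\|_1\le M,\ \max_j\|\Theta_j\|_0\le s\Big\},$$
with $\rho,M>1$ fixed. Its graph $E(\Theta)$ lies in $\mathcal G_\Delta$. For $\mu>0$ put
$$R_{jk}=\Theta_{jk}/\sqrt{\Theta_{jj}\Theta_{kk}},\qquad E_\mu(\Theta)=\{e:|R_e|\ge\mu\}.$$
Thus strength is the absolute partial correlation, which is within a constant factor of $|\Theta_e|$. With $\kappa=\rho M$ we have $\|R\|_2\le\|R\|_1\le\kappa$. Fix $\alpha,\beta>0$ with $\alpha+\beta<1$.

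**Definition 3.1.** A statistic $\widehat L$ is *adaptive at level $\mu$* if, for all $\Theta\in\mathcal U_s$,
$$\mathbb P_\Theta\big(\widehat L\le\mathcal I(E(\Theta))\big)\ge1-\alpha,\qquad\mathbb P_\Theta\big(\widehat L\ge\mathcal I(E_\mu(\Theta))\big)\ge1-\beta .$$
The critical signal strength $\mu^*(\mathcal I)$ is the infimum of the levels at which such a statistic exists.

Let $I_U^*$ be the maximum of $\mathcal I$ on $\mathcal G_\Delta$. The second condition says that $[\widehat L,I_U^*]$ is no longer than LNL's oracle length $I_U^*-\mathcal I(E_\mu(\Theta))$.

The general upper bounds use standard tools. Let $\widehat\Sigma=n^{-1}\sum_iX_iX_i^T$ and $\omega=C_0\ell/\sqrt n$. By Bernstein's inequality we can choose $C_0=C_0(\rho)$ so that the event
$$\mathcal E=\{\|\widehat\Sigma-\Sigma\|_{\max}\le\omega\}$$
has probability at least $1-d^{-3}$ whenever $n\ge\log d$. Let $\widehat\Theta$ be the CLIME estimator (Cai, Liu and Luo, 2011). Its $j$th column minimizes $\|v\|_1$ subject to $\|\widehat\Sigma v-\mathbf e_j\|_\infty\le M\omega$. Debias it as in Janková and van de Geer (2017), and threshold:
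$$T=\widehat\Theta+\widehat\Theta^T-\widehat\Theta^T\widehat\Sigma\widehat\Theta,\qquad\widehat R_{jk}=\frac{T_{jk}}{\sqrt{|T_{jj}T_{kk}|}},\qquad\widehat E(t)=\{e:\sqrt n|\widehat R_e|>t\}.$$
Undefined quantities are set to zero. Our results on constants assume
$$s^2\log d=o(n).\tag{3.1}$$

**Proposition 3.1** (Upper bounds). Let $\mathcal I$ be a nontrivial monotone invariant.

(i) If $n\ge\log d$, then $\mathcal I(\{jk:j<k,\ |\widehat\Theta_{jk}|>2M^2\omega\})$ satisfies Definition 3.1 at level $5\rho M^2\omega$ with both error probabilities at most $d^{-3}$.

(ii) Assume (3.1) and fix $\varepsilon>0$. Then $\mathcal I(\widehat E((2+\varepsilon)\ell))$ satisfies Definition 3.1 at level $\big((2+2\varepsilon)\ell+\sqrt{2\log\operatorname{cert}(\mathcal I)}\big)/\sqrt n$ with both error probabilities tending to zero.

## 4 Optimality and Adaptivity

The first theorem places no structural condition on the invariant and no scaling condition on $(n,s)$.

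**Theorem 4.1** (Rate). There are $c,C,d_0>0$, depending only on $\alpha,\beta,\rho,M$, such that for all $d\ge d_0$, $n\ge1$, $2\le s\le d$ and every nontrivial monotone invariant,
$$c\Big(\sqrt{\tfrac{\log d}n}\wedge\tfrac1{\Delta_0}\Big)\le\mu^*(\mathcal I)\le C\Big(\sqrt{\tfrac{\log d}n}\wedge\tfrac1{\Delta_0}\Big).$$

The next theorem is our main result.

**Theorem 4.2** (Sharp range). Assume (3.1).

(i) Every nontrivial monotone invariant satisfies
$$\sqrt{2\log(d\sigma)}-o(\ell)\ \le\ \sqrt n\,\mu^*(\mathcal I)\ \le\ \sqrt{2\log(ds)}+2\sqrt{\log d}+o(\ell).$$

(ii) Suppose $s\to\infty$. For every sequence $\tau$ with $\sqrt{2\log(ds)}\le\tau\le\sqrt{2\log(ds)}+2\sqrt{\log d}$, there is a monotone property with $\sigma\ge s/20$ and $\sqrt n\,\mu^*=\tau+o(\ell)$.

In (i) one may replace $\sigma$ by $s$ whenever $\sigma\ge sd^{-o(1)}$. This is automatic if $s=d^{o(1)}$, and the range of $\mu^*/\sqrt{\log d/n}$ is then $[\sqrt2,\,2+\sqrt2]$. Both theorems apply to each $\mathcal P_{\mathcal I,k}$, so they also cover every single hypothesis $\mathcal I\le k$.

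**Theorem 4.3** (Exact constants). Under (3.1),
$$\sqrt n\,\mu^*(\mathcal I_{\rm Deg})\sim2\sqrt{\log d}+\sqrt{2\log s},\qquad\sqrt n\,\mu^*(\mathcal I_{\rm Conn})\sim\sqrt n\,\mu^*(\mathcal I_{\rm Iso})\sim(2+\sqrt2)\sqrt{\log d}.$$

One might hope for a purely graph-theoretic formula for the constant of an arbitrary invariant. There is none, because the constant can depend on $\kappa$.

**Proposition 4.4** (Triangles). Assume (3.1) and $3\le s=d^{o(1)}$. The property of containing a triangle satisfies
$$2\sqrt{\frac\kappa{\kappa+1}}-o(1)\le\frac{\mu^*}{\sqrt{\log d/n}}\le(2\wedge\sqrt2\,\kappa)+o(1).$$
Its constant therefore tends to $\sqrt2$ as $\kappa\downarrow1$ and to $2$ as $\kappa\to\infty$.

**Remark 4.1.** LNL state their lower bound as a worst-case ratio of at least $1-2\alpha$ between expected length and oracle length. With coverage required on all of $\mathcal U_s$, this holds for every nontrivial invariant by continuity, as in Donoho (1988). Indeed, take $G\in\mathcal G_\Delta$ with $\mathcal I(G)=I_U^*$ and let $\delta\to0$ in $I+\delta A_G$. At $\Theta=I$, the interval must then contain both $\mathcal I(\varnothing)$ and $I_U^*$ with probability at least $1-2\alpha$. This argument does not identify the level $\mu$ in the oracle length, which is why we study $\mu^*$.

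## 5 A Generic Framework of Lower Bounds

Hollow graphs are replaced by a structure that every monotone property turns out to have.

**Definition 5.1** (Core). A *link* of a monotone property $\mathcal P$ is a pair of graphs $(x,y)$ with $y=x\cup\{e\}$, $\mathcal P(x)=0$ and $\mathcal P(y)=1$. For $a,b\ge1$, an *$(a,b)$-core in $\mathcal G_\Delta$* is a nonempty set of links between graphs in $\mathcal G_\Delta$ such that:

1. each $x$ that occurs lies in at least $a$ of these links, and each $y$ in at least $b$;
2. the set $F_x$ of edges added to $x$ by these links satisfies $d_{\max}(F_x)\le10\Delta|F_x|^{1/2}$.

The second condition holds if $F_x\in\mathcal G_\Delta$, and also if $|F_x|\ge d^2/100$.

**Theorem 5.1** (Cores give lower bounds). Suppose that some $\mathcal P_{\mathcal I,k}$ has an $(a,b)$-core in $\mathcal G_{\Delta'}$, where $1\le\Delta'\le\Delta$. Then for every $\varepsilon\in(0,1)$,
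$$\mu^*(\mathcal I)\ge\frac{c_\varepsilon}{\Delta'}\wedge\frac{(1-\varepsilon)\big(\sqrt{2\log a}+\sqrt{2\log b}\big)-C_\varepsilon}{\sqrt n},$$
where $c_\varepsilon,C_\varepsilon>0$ depend only on $\varepsilon,\alpha,\beta,\rho,M$.

The idea is to give the edge of a random link an intermediate strength. Seen from $x$, this edge is hidden among $a$ absent edges. Seen from $y$, it is hidden among $b$ present ones.

**Theorem 5.2** (Cores exist). There are absolute constants $c,C>0$ such that, for large $d$, every nontrivial monotone property has

(i) an $(a,b)$-core in $\mathcal G_{\Delta_0}$ with $ab\ge cd/\log^4d$;

(ii) an $(a,b)$-core in $\mathcal G_\Delta$ with $ab\ge d\sigma\exp(-C\log d/\log\log d)$.

Without a degree bound, Turán (1984) proved that nonconstant graph properties have sensitivity $\Omega(d)$. Aaronson et al. (2021) proved that monotone ones have spectral sensitivity $\Omega(d)$, by combining Huang (2019) with Dodis and Khanna (1999). These results do not control the degrees of the graphs involved, which must be at most $\Delta$ here. We keep the degrees small by enlarging a symmetry group one prime at a time and pruning the graph after each step.

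In the following examples $d$ is large, and the core consists of all links between the two stated families.

**Example 5.1** (Components and isolated nodes). Let $x$ range over matchings with $\lfloor d/4\rfloor$ edges, and $y$ over matchings with one more edge. For both $\mathcal I_{\rm Conn}$ and $\mathcal I_{\rm Iso}$ this is a $(d^2/100,\,d/4)$-core.

**Example 5.2** (Edge count). Let $\mathcal N_h(G)=\mathbb 1\{|G|\ge h\}$, where $1\le h\le d\Delta/8$. Take all graphs in $\mathcal G_\Delta$ with $h-1$ and with $h$ edges. At most $d/4$ vertices of $x$ have degree $\Delta$, so at least $\binom{\lceil3d/4\rceil}2-h$ edges can be added. This is a $(d^2/100,\,h)$-core.

**Example 5.3** (Maximum degree). Let $k=\Delta\wedge\lfloor d/4\rfloor\ge2$, and fix a set $U$ of $\lfloor d/4\rfloor$ vertices. Consider bipartite graphs between $U$ and $V\setminus U$ whose degrees outside $U$ are at most $k-1$. In $x$, all degrees in $U$ equal $k-1$. In $y$, one of them is $k$ instead.

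At most $|U|$ vertices outside $U$ have degree $k-1$ in $x$. Each vertex of $U$ therefore has at least $d/4$ possible new neighbors, and we get a $(d^2/100,\,k)$-core. For $\Delta=1$, use Example 5.2 with $h=1$.

**Example 5.4** (Nearly complete blocks). Let $\Delta\to\infty$, $\Delta=o(d)$ and $1\le h\le\sqrt d$. Consider partitions of $V$ with block sizes in $[0.9\Delta,\Delta]$. Such a partition is a *witness* for $G$ if the non-edges inside its blocks form a matching with fewer than $h$ edges. Let $\mathcal Q_h$ be the property of having a witness. It is monotone.

Call such a partition *dense* in $G$ if every vertex has at least $0.8\Delta$ neighbors in its own block. Witnesses are dense. A graph in $\mathcal G_\Delta$ has at most one dense partition. Indeed, if $\Pi$ and $\Pi'$ are dense, then the blocks containing any vertex $v$ satisfy $|\Pi(v)\cap\Pi'(v)|\ge0.6\Delta$. For $u\in\Pi(v)$, both $\Pi'(u)$ and $\Pi'(v)$ therefore contain more than half of $\Pi(v)$, so they coincide. By symmetry, $\Pi=\Pi'$.

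Fix a partition with block sizes in $[0.9\Delta,0.95\Delta]$ and make each block a clique. This shows that $\sigma\ge s/20$. Delete a matching of $h$ edges to get $x$, or of $h-1$ edges to get $y$. Uniqueness gives $\mathcal Q_h(x)=0$. At most $2h\Delta$ edges touch the matching, so this is an $(h,\,d\Delta/4)$-core.

## 6 Discussion

The order of $\mu^*$ is now known for all monotone invariants. Several questions about constants remain. We do not determine them when (3.1) fails. We do not know the smallest possible constant when $s$ is bounded, or when $\sigma$ is polynomially smaller than $s$. For invariants other than those treated above, Theorem 4.2 gives only a range.

Our lower bounds separate $\mathcal I\le k$ from $\mathcal I>k$, as attaining the oracle length requires. Testing across a wide gap, such as an empty graph against a large clique, is a different problem and can need less signal.

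---

# Technical Supplement

## S.1 Proofs of the Upper Bounds

### S.1.1 Proof of Proposition 3.1(i)

We follow Cai, Liu and Luo (2011). Put $W=\widehat\Sigma-\Sigma$ and $D=\widehat\Theta-\Theta$. On $\mathcal E$ the columns of $\Theta$ are feasible, so $\|\widehat\Theta_j\|_1\le\|\Theta_j\|_1\le M$. Hence $\|\widehat\Sigma D\|_{\max}$ and $\|\Sigma\widehat\Theta-I\|_{\max}$ are at most $2M\omega$.

Since $D=\Theta(\Sigma\widehat\Theta-I)$, we get $\|D\|_{\max}\le2M^2\omega$. Also $|\Theta_e|\ge|R_e|/\rho$. The thresholded graph therefore lies between $E_{5\rho M^2\omega}(\Theta)$ and $E(\Theta)$. ∎

### S.1.2 Proof of Proposition 3.1(ii)

On $\mathcal E$, the inequality $\|\widehat\Theta_j\|_1\le\|\Theta_j\|_1$ gives $\|D\|_1\le2s\|D\|_{\max}$. Expanding,
$$T=\Theta-\Theta W\Theta-\big(D^TW\Theta+\Theta WD+D^T\widehat\Sigma D\big).$$
The bracket has max-norm at most $4M\omega\|D\|_1$, which is $o(\ell/\sqrt n)$ by (3.1). Define
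$$Y_i=\operatorname{diag}(\Theta)^{-1/2}\Theta X_i\sim N(0,R),\qquad Z_{jk}=n^{-1/2}\sum_i(Y_{ij}Y_{ik}-R_{jk}).$$
On $\mathcal E$ we have $\|Z\|_{\max}=O(\ell)$ and, uniformly in $e$,
$$\sqrt n\widehat R_e=(1+o(1))\big(\sqrt nR_e-Z_e+o(\ell)\big).$$
So on $\mathcal E$, for $t=O(\ell)$,
$$\begin{aligned}R_e=0,\ e\in\widehat E(t)&\ \Longrightarrow\ |Z_e|\ge t-o(\ell),\\ e\notin\widehat E(t)&\ \Longrightarrow\ |Z_e|\ge\sqrt n|R_e|-t-o(\ell)\ \text{ and hence }\ R_e=o(1).\end{aligned}\tag{S.1}$$

Let $A$ be symmetric with bounded Frobenius norm, and let $t=O(\ell)$. Bernstein's inequality for Gaussian quadratic forms gives
$$\mathbb P\big(|\tfrac12\operatorname{tr}(AZ)|>t\big)\le2\exp\Big(-\frac{t^2}{\operatorname{tr}(ARAR)+o(1)}\Big).\tag{S.2}$$
For $A=A_e$ the trace in the denominator is $2(1+R_e^2)$. For $0\le t,t'=O(\ell)$ and fixed $\varepsilon>0$, it follows that
$$\mathbb P\big(\mathcal E,\ e\in\widehat E(t+\varepsilon\ell)\big)=o(e^{-t^2/2})\quad\text{if }R_e=0,\tag{S.3}$$
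$$\mathbb P\big(\mathcal E,\ e\notin\widehat E(t)\big)=o(e^{-t'^2/2})\quad\text{if }\sqrt n|R_e|\ge t+t'+\varepsilon\ell.\tag{S.4}$$

By (S.3) with $t=2\ell$, we have $\widehat E((2+\varepsilon)\ell)\subseteq E(\Theta)$ with probability $1-o(1)$. Next fix a subgraph of $E_\mu(\Theta)$ with at most $\operatorname{cert}(\mathcal I)$ edges and the same value of $\mathcal I$. By (S.4) with $t'=\sqrt{2\log\operatorname{cert}(\mathcal I)}$, it lies in $\widehat E((2+\varepsilon)\ell)$ with probability $1-o(1)$. ∎

### S.1.3 An Upper Bound for Example 5.4

**Lemma S.1.** Assume (3.1). Let $t_1=(\sqrt2+\varepsilon)\ell$ and $\sqrt n\mu\ge t_1+\varepsilon\ell$. With probability $1-o(1)$, every vertex has degree $O(1)$ in $\widehat E(t_1)\setminus E(\Theta)$ and degree $O(1+\Delta/\log d)$ in $E_\mu(\Theta)\setminus\widehat E(t_1)$.

*Proof.* Fix $j$ and regress $Y_i$ on $Y_{ij}$. This gives
$$Z_{jk}=R_{jk}Z_{jj}+(1+Z_{jj}/\sqrt n)^{1/2}\xi_k,\qquad\xi\sim N(0,R-R_jR_j^T).$$
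By (S.1), on $\mathcal E$ a false edge $jk$ has $|\xi_k|\ge(\sqrt2+\varepsilon/2)\ell$, and a missed edge has $|\xi_k|\ge\varepsilon\ell/2$. Consider the 1-Lipschitz functions
$$f_1=\Big(\sum_k(|\xi_k|-\sqrt2\ell)_+^2\Big)^{1/2},\qquad f_2=\Big(\sum_{k:\,jk\in E(\Theta)}\xi_k^2\Big)^{1/2}.$$
The two degrees at $j$ are at most $4f_1^2/(\varepsilon\ell)^2$ and $4f_2^2/(\varepsilon\ell)^2$.

Since $\mathbb E(|\xi_k|-t)_+^2\le e^{-t^2/2}$, we have $\mathbb Ef_1\le1$ and $\mathbb Ef_2\le\sqrt\Delta$. By Gaussian concentration, each function exceeds its mean by $2\sqrt\kappa\,\ell$ with probability at most $d^{-2}$. Take a union bound over $j$. ∎

**Lemma S.2.** Under (3.1) and the assumptions of Example 5.4,
$$\sqrt n\,\mu^*(\mathcal Q_h)\le\sqrt{2\log h}+\sqrt{2\log(ds)}+o(\ell).$$

*Proof.* Put $t_0=\sqrt{2\log h}+\varepsilon\ell$ and $\sqrt n\mu=t_0+\sqrt{2\log(ds)}+\varepsilon\ell$. Then Lemma S.1 applies, and both its degree bounds are $o(\Delta)$. Set $\widehat L=1$ if $\widehat E(t_0)$ has a witness in which every vertex has at least $0.85\Delta$ neighbors in its block in the graph $\widehat E(t_1)$. Otherwise set $\widehat L=0$.

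Suppose that $E_\mu(\Theta)$ has a witness. By (S.4), $E_\mu(\Theta)\subseteq\widehat E(t_0)$ with probability $1-o(1)$. Together with Lemma S.1, this gives $\widehat L=1$ with probability $1-o(1)$.

Suppose that $E(\Theta)$ has no witness. On the event of Lemma S.1, a partition that makes $\widehat L=1$ is dense in $E(\Theta)$. There is at most one dense partition, and it is nonrandom. It is not a witness for $E(\Theta)$, so we can fix either $h$ non-edges or two adjacent non-edges inside its blocks. One of these must lie in $\widehat E(t_0)$, which has probability $o(1)$ by (S.3). ∎

## S.2 Proof of Theorem 5.1

We first show that perturbing one random edge cannot be detected. The truncated second moment method goes back to Ingster (1997).

**Lemma S.3.** For each $\varepsilon\in(0,1)$ there are $\eta\in(0,1)$ and $N$ with the following property. Let $G,F$ be graphs and $|\delta|\le\theta$. Suppose that
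$$\theta(d_{\max}(G)+2)\le\eta,\quad|F|\ge N,\quad\theta d_{\max}(F)\le|F|^{1/2},\quad\sqrt n|\delta|\le(1-\varepsilon)\sqrt{2\log|F|}.$$
Then, for $\Theta=I+\theta A_G$,
$$\operatorname{TV}\Big(\mathbb P_\Theta,\ \frac1{|F|}\sum_{e\in F}\mathbb P_{\Theta+\delta A_e}\Big)\le\varepsilon .$$

*Proof.* Take $\eta\le\varepsilon/8$. Put $u=n\delta^2$ and $L_e=d\mathbb P_{\Theta+\delta A_e}/d\mathbb P_\Theta$. For $e=jk$, $e'=pq$ and $t,t'\in[0,1]$, let
$$B=\theta A_G+t\delta A_e+t'\delta A_{e'},\qquad S=(I+B)^{-1},\qquad\phi(t,t')=-\tfrac n2\log\det(I+B).$$
Then $\|S\|_1\le(1-\eta)^{-1}\le2$. Since $S-I=-BS$, the off-diagonal entries of $S$ are at most $6\theta$ in absolute value. Differentiation gives
$$\partial_t\partial_{t'}\phi=u(S_{jp}S_{kq}+S_{jq}S_{kp}).\tag{S.5}$$

*Truncation.* For $e=e'$, $\phi$ is a function $\varphi$ of $t+t'$ with $\varphi''\le u(1-\eta)^{-2}$. Hence
$$\log\mathbb EL_e^{1+\varepsilon}=\varphi(1+\varepsilon)-(1+\varepsilon)\varphi(1)+\varepsilon\varphi(0)\le\frac{\varepsilon(1+\varepsilon)u}{2(1-\eta)^2}\le\varepsilon\big(1-\tfrac{3\varepsilon}4\big)\log|F|.$$
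So $\widetilde L_e=L_e\mathbb 1\{L_e\le|F|^{1-\varepsilon/2}\}$ satisfies
$$\mathbb E(L_e-\widetilde L_e)\le|F|^{-\varepsilon^2/4},\qquad\mathbb E\widetilde L_e^2\le|F|^{1-\varepsilon/2}.$$

*Cross terms.* For $e\ne e'$,
$$\log\mathbb EL_eL_{e'}=\phi(1,1)-\phi(1,0)-\phi(0,1)+\phi(0,0),$$
which is the average of (S.5) over $[0,1]^2$. Put $\bar S=(I-\theta A_G)^{-1}$ and $\gamma_{ee'}=\sum_{v\in e,\,v'\in e'}\bar S_{vv'}$. We claim that, for an absolute constant $C$,
$$\log\mathbb EL_eL_{e'}\le Cu(\theta\wedge\gamma_{ee'}).$$
The bound by $\theta$ holds because each product in (S.5) has an off-diagonal factor. If $e$ and $e'$ meet, then $\gamma_{ee'}\ge1$ and the claim follows.

If they are disjoint, expand $S$ as a sum over walks. Cut each walk from $e$ to $e'$ at its first visit to $e'$, and at its last earlier visit to $e$. The middle piece is a walk in $G$ that uses neither $e$ nor $e'$. Each outer piece contributes a factor of at most $2$. Thus $|S_{vv'}|\le4\gamma_{ee'}$ for $v\in e$ and $v'\in e'$, proving the claim.

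Now $\sum_{e'\in F}\gamma_{ee'}\le4d_{\max}(F)$ and $u\le2\log|F|$. Using $e^z-1\le ze^z$, and bounding a minimum by the geometric mean,
$$\frac1{|F|}\sum_{e'\ne e}(\mathbb EL_eL_{e'}-1)\le Cu\,e^{Cu\theta}\Big(\theta\wedge\frac{4d_{\max}(F)}{|F|}\Big)\le4C|F|^{2C\eta-1/4}\log|F|.$$
Choose $\eta$ with $2C\eta\le1/8$. As $|F|\to\infty$, the average of the $\widetilde L_e$ has mean $1-o(1)$ and second moment at most $1+o(1)$. So it tends to $1$ in $L^1$, and so does the average of the $L_e$. The bounds depend only on $|F|$ and $\varepsilon$. ∎

*Proof of Theorem 5.1.* We may assume $2\varepsilon<1-\alpha-\beta$. Take
$$c_\varepsilon=(\eta/10)\wedge(M-1)\wedge(1-1/\rho),\qquad C_\varepsilon=2\sqrt{2\log N}.$$
Let $\theta$ be the claimed bound, which we may assume positive. Every graph $z$ of the core gives a matrix $\Theta_z=I+\theta A_z\in\mathcal U_s$ with $E(\Theta_z)=E_\theta(\Theta_z)=z$.

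Write $\theta=\delta_0+\delta_1$, where $0\le\sqrt n\delta_0\le(1-\varepsilon)\sqrt{2\log a}$ and $0\le\sqrt n\delta_1\le(1-\varepsilon)\sqrt{2\log b}$. The choice of $C_\varepsilon$ lets us take $\delta_0=0$ if $a<N$, and $\delta_1=0$ if $b<N$.

Draw a link $(x,y)$ uniformly from the core, with edge $e$. Let $\mathbb P_0$, $\mathbb P_1$ and $\mathbb Q$ be the resulting mixtures of sample laws with precision matrices
$$\Theta_x,\qquad\Theta_y,\qquad\Theta_x+\delta_0A_e=\Theta_y-\delta_1A_e .$$
Conditioning on $x$, Lemma S.3 gives $\operatorname{TV}(\mathbb P_0,\mathbb Q)\le\varepsilon$. Given $y$, the edge $e$ is uniform on a subgraph of $y$ with at least $b$ edges. So likewise $\operatorname{TV}(\mathbb P_1,\mathbb Q)\le\varepsilon$.

If $\widehat L$ were adaptive at a level $\mu\le\theta$, we would have $\mathbb P_0(\widehat L>k)\le\alpha$ and $\mathbb P_1(\widehat L>k)\ge1-\beta$. This contradicts $\operatorname{TV}(\mathbb P_0,\mathbb P_1)\le2\varepsilon$. ∎

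## S.3 Proof of Theorem 5.2

Fix a nontrivial monotone property $\mathcal P$. Call a permutation group $\Gamma$ of $V$ *admissible* if it is cyclic or a 2-group. A pair $G_0\subsetneq G_1$ is *critical* if, for some admissible $\Gamma$:

- both graphs are $\Gamma$-invariant, and $\mathcal P(G_1)=1$;
- $\mathcal P(G)=0$ for every $\Gamma$-invariant $G$ with $G_0\subseteq G\subsetneq G_1$.

Let $w_\Delta(\mathcal P)$ be the largest value of $|G_1\setminus G_0|$ over critical pairs with $G_1\in\mathcal G_\Delta$.

### S.3.1 From Critical Pairs to Cores

**Lemma S.4.** A critical pair with $G_1\in\mathcal G_\Delta$ and $|G_1\setminus G_0|=w$ yields an $(a,b)$-core in $\mathcal G_\Delta$ with $ab\ge cw/\log^4d$.

The proof combines Huang's argument, in the form given by Karasev (2019), with the fixed point counts of Rivest and Vuillemin (1976), Kahn, Saks and Sturtevant (1984) and Yao (1988). The final splitting is in the spirit of Hayes (2006).

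*Proof.* Let $B$ be the 0–1 matrix of the links $(x,y)$ with $G_0\subseteq x\subset y\subseteq G_1$, and let $\lambda=\|B\|_2\le d^2$.

*Step 1: $\lambda^2\ge w$.* Put $S=G_1\setminus G_0$. The exterior algebra of $\mathbb R^S$ has an orthonormal basis indexed by the subsets of $S$. Let $\partial^*$ be exterior multiplication by the all-ones vector, and let $\partial$ be its adjoint. Then $\partial^2=0$ and $\partial\partial^*+\partial^*\partial=wI$.

Let $\mathcal C$ be the span of $\mathcal K=\{H\subseteq S:\mathcal P(G_0\cup H)=0\}$. By monotonicity, $\partial\mathcal C\subseteq\mathcal C$. If $\Gamma$ has $t$ orbits on $S$, the invariant members of $\mathcal K$ are the $2^t-1$ unions of orbits other than $S$. We show that the complex $(\mathcal C,\partial)$ is not exact.

If $\Gamma$ is a 2-group, then $|\mathcal K|\equiv2^t-1\pmod2$. But an exact complex has even total dimension.

If $\Gamma=\langle g\rangle$, then $g$ acts on $\mathcal C$ and commutes with $\partial$. A union $H$ of $i$ orbits contributes $(-1)^{|H|}\operatorname{sgn}(g|_H)=(-1)^i$ to the alternating trace of $g$. That trace is $\sum_{i<t}\binom ti(-1)^i\ne0$. On an exact complex it would vanish, by the Hopf trace formula.

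Hence there is a nonzero $z\in\mathcal C$ with $\partial z=0$ and $z\perp\partial\mathcal C$. Then $\partial^*z\perp\mathcal C$ and $\|\partial^*z\|^2=w\|z\|^2$. The block of $\partial^*$ from $\mathcal C$ to $\mathcal C^\perp$ is $B^T$ with some signs changed, so $\lambda^2\ge w$.

*Step 2: extracting a core.* Take nonnegative unit vectors with $Bv=\lambda u$ and $B^Tu=\lambda v$. On links with $u_xv_y>0$, the ratio $v_y/u_x$ lies in $[1/\lambda,\lambda]$. Split these links into $J\le5\log_2d$ classes of the form $t\le v_y/u_x<2t$.

Since $u^TBv=\lambda$, the matrix $B_t$ of some class has norm at least $\lambda/J$. By the two equations for $u$ and $v$, its row sums are at most $\lambda/t$ and its column sums are at most $2\lambda t$.

Put $a=\lambda/(8tJ^2)$ and $b=\lambda t/(4J^2)$. Repeatedly delete from $B_t$ a row with fewer than $a$ remaining links, or a column with fewer than $b$. Suppose that every link is deleted. Then $B_t$ is the sum of a matrix with row sums below $a$ and a matrix with column sums below $b$. The operator norm is at most the geometric mean of the largest row and column sums, so
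$$\|B_t\|_2<\sqrt{2a\lambda t}+\sqrt{b\lambda/t}=\lambda/J,$$
a contradiction. The surviving links have $F_x\subseteq G_1$, so they form an $(a\vee1,b\vee1)$-core. Finally, $ab=\lambda^2/(32J^4)$. ∎

### S.3.2 Symmetrization with Bounded Degree

**Lemma S.5.** $w_{\Delta_0}(\mathcal P)>d/4$.

*Proof.* Consider graphs $H$ with no isolated vertices and $d_{\max}(H)\le\Delta_0$. Let $t$ be the largest integer such that $t$ vertex-disjoint copies of some such $H$ fit in $V$ and their union has $\mathcal P$. For this $t$, choose $H$ with the fewest edges, and let $G$ be the union.

Then $(\varnothing,G)$ is critical for the cyclic group rotating the copies. By maximality, $t+1$ copies do not fit. So $G$ has more than $d/2$ non-isolated vertices. ∎

Write $w=w_\Delta(\mathcal P)$ and $m=w/d$, so that $m>1/4$. Let $D(\Gamma)$ be the least maximum degree of a $\Gamma$-invariant graph with $\mathcal P$, and put $D(g)=D(\langle g\rangle)$. This depends only on the cycle type of $g$, and $D(\mathrm{id})=\Delta_0$. We use three facts.

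**(F1)** If $\Gamma$ has index at most $p$ in $\Gamma'$, then $D(\Gamma)\le D(\Gamma')\le pD(\Gamma)$. For the second inequality, take the union of the translates of a graph.

**(F2)** If $\Gamma$ is admissible and $D(\Gamma)\le\Delta$, then $D(\Gamma)$ is attained by a graph with at most $w$ edges. Indeed, a minimal invariant subgraph $G$ with $\mathcal P$ gives a critical pair $(\varnothing,G)$.

**(F3)** If in addition all vertex orbits have size at least $t$, then $D(\Gamma)\le2w/t$. This holds because degrees are constant on orbits.

While orbits are small, (F3) is of no use. The next lemma replaces the multiplicative loss in (F1) by an additive one.

**Lemma S.6.** Let $p$ be prime, $\nu>0$ and $D(g^p)\le\Delta$. Suppose that, for every cycle length $t$ of $g^p$, at least $\nu$ vertices lie in cycles of $g$ of length $pt$. Then $D(g)\le D(g^p)+2p^2w/\nu$.

*Proof.* Take $G$ from (F2) for $g^p$. Call a vertex *heavy* if its degree exceeds $2pw/\nu$. There are at most $\nu/p$ heavy vertices, and they form a union of cycles of $g^p$.

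So at most $\nu/(pt)$ cycles of $g^p$ of length $t$ are heavy. There are at least that many cycles of $g$ of length $pt$, and each splits into $p$ cycles of $g^p$ of length $t$. Relabel $G$ by a permutation commuting with $g^p$, so that the heavy cycles lie in distinct cycles of $g$ of this kind.

Then for every $v$, at most one of the $p$ terms $v,g^{-1}v,\dots,g^{-(p-1)}v$ is heavy. The graph $\bigcup_{i=0}^{p-1}g^iG$ is $g$-invariant and has $\mathcal P$. Its degrees are at most $D(g^p)+(p-1)2pw/\nu$. ∎

**Lemma S.7.** If $d=2^k$ and $\Delta_0\le\Delta<d$, then $w>d(\Delta-\Delta_0)/(8k)$.

*Proof.* Suppose that $8km\le\Delta-\Delta_0$. Let $g$ be a $d$-cycle. Apply Lemma S.6 with $p=2$ and $\nu=d$ to $g^{2^{k-1}},\dots,g^2,g$ in turn. This gives $D(g)\le\Delta_0+8km\le\Delta$, and then $D(g)\le2m$ by (F3).

Join $\langle g\rangle$ to a Sylow 2-subgroup $\Gamma$ of the symmetric group by a chain with successive indices $2$. At each step (F1) gives the bound $4m\le\Delta$, and (F3) restores the bound $2m$. Thus $D(\Gamma)\le2m$.

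We finish with the graphs of Rivest and Vuillemin (1976). The group $\Gamma$ is the automorphism group of a complete binary tree with leaf set $V$. Its orbits on pairs are $O_1,\dots,O_k$, where $O_i$ consists of the pairs whose lowest common ancestor has height $i$. The graph $O_i$ is $2^{i-1}$-regular, and $O_1\cup\dots\cup O_i$ is a disjoint union of cliques of size $2^i$.

Let $j$ be least with $\mathcal P(O_1\cup\dots\cup O_j)=1$. Since $D(\Gamma)\le2m$, we have $2^j\le4m\le\Delta$. Let $i\ge j$ be largest with $2^i\le\Delta+1$. Put
$$G_0=O_1\cup\dots\cup O_{j-1},\qquad G_1=G_0\cup O_i\in\mathcal G_\Delta .$$
Pairing the cliques of $G_0$ across $O_i$ shows that $G_1$ contains a copy of $O_1\cup\dots\cup O_j$. So $(G_0,G_1)$ is critical, and $w\ge d2^{i-2}>d\Delta/8$. This contradicts $8km\le\Delta$. ∎

### S.3.3 Arbitrary Dimension

For general $d$, a 2-group may be forced to have small orbits, on which degrees cannot be controlled. We instead use cyclic groups whose orbits are all long, in order to disconnect a set whose size is a power of two.

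**Lemma S.8.** Put $q=\log^2d$, $r=\lfloor\log d/\log q\rfloor-3$ and $K=2^rq^5$. For large $d$, we have $w\ge d(\Delta-\Delta_0)/K^2$.

*Proof.* Suppose not. Then
$$4qKm\le\Delta-\Delta_0,\qquad w<(d/K)^2.\tag{S.6}$$
Split $V=A\sqcup B$, where $|A|$ is a power of two in $(d/3,2d/3]$. By the prime number theorem there are distinct primes $p_1,\dots,p_{2r}$ in $(q/2,q]$. A product of at most $r+1$ of them is at most $d/q^2$. A product of at least $r-1$ of them is at least $d/K$. For $0\le i\le r$, let $Q_i=\{p_{i+1},\dots,p_{i+r}\}$.

*Step 1: cycle types.* Let $Q$ be a set of at most $r+1$ of these primes, with product $L$, and let $U\in\{A,B\}$. A permutation of $U$ has *type $Q$* if:

- each cycle has length $L$, or $L/p$ for some $p\in Q$;
- for each $p\in Q$, the number $n_p$ of points in cycles of length $L/p$ is at most $d/q$.

At least $d/4$ points then lie in cycles of length $L$. The possible vectors $(n_p)$ are exactly those with
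$$0\le n_p\le d/q,\qquad n_p\equiv0\pmod{L/p},\qquad n_p\equiv|U|\pmod p .$$
These conditions restrict each coordinate separately, to one residue class modulo $L$. In particular, there is a solution with every $n_p\ge d/(2q)$.

If $g$ has type $Q$ and $p\in Q$, then $g^p$ has type $Q\setminus\{p\}$, with the other coordinates unchanged. If $p\notin Q$ is prime, then $g^p$ has the same cycle type as $g$.

Call a permutation $g$ of $V$ *good* if $D(g)\le2Km$. Powers of good permutations are good. By (F1), (S.6) and (F3), we also have the following rule.

$(*)$ If all cycles of $g$ have length at least $d/K$, and $g^p$ is good for some prime $p\le q$, then $g$ is good.

*Step 2: a first good permutation.* Take $g=(g_A,g_B)$, with both parts of type $Q_0$ and every $n_p\ge d/(2q)$. Put $g_i=g^{p_{i+1}\cdots p_r}$. Then $g_0=\mathrm{id}$, $g_r=g$ and $g_i^{p_i}=g_{i-1}$. Lemma S.6 applies at each step with $\nu=d/(2q)$, and gives
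$$D(g)\le\Delta_0+4rq^3m\le\Delta .$$
By (F3), $g$ is good. Keep $g_A$ fixed from now on.

*Step 3: changing the primes on $B$.* Let $h$ and $h'$ be permutations of $B$ of type $Q_i$ whose vectors differ only in $n_p$. Then $(g_A,h)^p$ and $(g_A,h')^p$ have the same cycle type. By $(*)$, if one of $(g_A,h)$ and $(g_A,h')$ is good, so is the other. Changing one coordinate at a time, we see that $(g_A,h)$ is good either for all $h$ of type $Q_i$ or for none.

Suppose it is good for all, with $i<r$. Take $h$ of type $Q_i\cup Q_{i+1}$, and put $p=p_{i+r+1}$ and $p'=p_{i+1}$. Since $p\notin Q_0$, the permutation $(g_A,h)^p$ has the cycle type of $(g_A,h^p)$, which is good. So $(g_A,h)$ is good by $(*)$.

Next, $(g_A,h^{p'})^{p'}$ has the cycle type of the good permutation $(g_A,h)^{p'}$. So $(g_A,h^{p'})$ is good by $(*)$, and $h^{p'}$ has type $Q_{i+1}$. By induction, $(g_A,h)$ is good for $h$ of type $Q_r$.

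*Step 4: reduction to a power of two.* The sets $Q_0$ and $Q_r$ are disjoint. Under the last permutation, every pair joining $A$ to $B$ therefore has an orbit of size at least $(d/K)^2>w$. So (F2) gives a graph $G_A\cup G_B$ with $\mathcal P$, with maximum degree at most $2Km$, and with no edge between $A$ and $B$.

If $\mathcal P(G_B)=0$, define $\mathcal P'(H)=\mathcal P(H\cup G_B)$ for graphs $H$ on $A$. Otherwise, let $\mathcal P'$ be the restriction of $\mathcal P$ to graphs on a superset of $B$. Take this superset of size $|A|$ if $|B|\le|A|$, and of size $2|A|$ if not.

In both cases $\mathcal P'$ is a monotone property on $2^k>d/3$ vertices. It has $\mathcal P'(\varnothing)=0$ and $\Delta_0(\mathcal P')\le2Km\le\Delta/(2q)$. Its critical pairs give critical pairs of $\mathcal P$: let the group fix the other vertices, and add $G_B$ to both graphs in the first case.

Since $m>1/4$, (S.6) gives $\Delta\ge qK$. Hence $\lfloor\Delta/3\rfloor-\Delta_0(\mathcal P')\ge\Delta/4$. Lemma S.7, with degree bound $\lfloor\Delta/3\rfloor<2^k$, now yields
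$$w\ge\frac{d\Delta}{96\log_2d}>\frac{d\Delta}{K^2},$$
a contradiction. ∎

*Proof of Theorem 5.2.* Lemmas S.4 and S.5 give (i). Lemmas S.5 and S.8 give $w\ge d\sigma/(2K^2)$, and $\log K=O(\log d/\log\log d)$. So Lemma S.4 gives (ii). ∎

## S.4 Proofs of the Results in Section 4

### S.4.1 Proof of Theorem 4.1

For the lower bound, apply Theorem 5.2(i) to $\mathcal P_{\mathcal I,\mathcal I(\varnothing)}$. Then apply Theorem 5.1 with $\Delta'=\Delta_0$ and $\varepsilon=1/2$.

For the upper bound, note that $d_{\max}(E_\mu(\Theta))\le\kappa/\mu$. The constant statistic $\mathcal I(\varnothing)$ is therefore adaptive at every level $\mu>\kappa/\Delta_0$. This suffices if $n<\log d$. Otherwise combine it with Proposition 3.1(i). ∎

### S.4.2 Proofs of Theorems 4.2 and 4.3

Under (3.1), $\ell/\sqrt n=o(1/\Delta)$. By Theorem 5.1, an $(a,b)$-core in $\mathcal G_\Delta$ therefore gives
$$\sqrt n\,\mu^*\ge\sqrt{2\log a}+\sqrt{2\log b}-o(\ell)\ge\sqrt{2\log(ab)}-o(\ell).\tag{S.7}$$
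Theorem 4.2(i) follows from (S.7), Theorem 5.2(ii) and Proposition 3.1(ii). Theorem 4.3 follows from (S.7), Examples 5.1 and 5.3, and Proposition 3.1(ii) with the certificate sizes of Section 2.

For Theorem 4.2(ii), note that $\operatorname{cert}(\mathcal N_h)=h$. So Example 5.2 gives
$$\sqrt n\,\mu^*(\mathcal N_h)=2\ell+\sqrt{2\log h}+o(\ell),\qquad1\le h\le d\Delta/8 .$$
A circulant graph shows that $\Delta_0(\mathcal N_h)\le2\lceil h/d\rceil\le\Delta/2$ once $\Delta\ge8$. These properties realize every $\tau\ge2\ell$ in the range. If $\Delta>d/\log d$, then $\sqrt{2\log(ds)}=2\ell-o(\ell)$, and nothing more is needed.

If $\Delta\le d/\log d$, then Example 5.4, (S.7) and Lemma S.2 give
$$\sqrt n\,\mu^*(\mathcal Q_h)=\sqrt{2\log(ds)}+\sqrt{2\log h}+o(\ell),\qquad1\le h\le\sqrt d .$$
Since $\sqrt{2\log(ds)}+\ell>2\ell$, these properties realize the remaining values of $\tau$. ∎

### S.4.3 Proof of Proposition 4.4

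*Lower bound.* Fix $0<r<(\kappa-1)/(\kappa+1)$. Choose $c$ with $c(1-r)>1/\rho$ and $c(1+r)<M$. Let $H$ be a matching with $\lfloor d/4\rfloor$ edges. We compare the triangle-free matrix $\Theta_0=c(I+rA_H)$ with the matrices
$$\Theta_0+c\theta(A_{jv}+A_{kv}),\qquad jk\in H,\quad v\text{ unmatched}.$$
For $\theta=o(1)$ all these matrices lie in $\mathcal U_s$, and each alternative has a triangle in $E_\theta$.

Replace each matched pair of coordinates by its sum and difference, and rescale so that $\Theta_0$ becomes $I$. The alternatives become $I+\delta A_e$ with $\delta=\theta\sqrt{2/(1+r)}$, where $e$ ranges over at least $d^2/100$ pairs. By Lemma S.3 with $G=\varnothing$, we get $\sqrt n\,\mu^*\ge\sqrt{2(1+r)}\,\ell-o(\ell)$. Let $r\uparrow(\kappa-1)/(\kappa+1)$.

*Upper bound.* The bound $2$ is Proposition 3.1(ii). For the other bound, put $t=(\sqrt2\kappa+\varepsilon)\ell$ and report whether $\widehat E(t)$ contains a triangle. By (S.4), a triangle of strength $(t+\varepsilon\ell)/\sqrt n$ is found with probability $1-o(1)$.

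Now let $E(\Theta)$ be triangle-free. For $J\in\{1,2,3\}$, at most $d^J\Delta^{3-J}=d^{J+o(1)}$ vertex triples contain exactly $J$ non-edges. If $A$ is a signed adjacency matrix of these $J$ non-edges, then $\operatorname{tr}(ARAR)\le2J\kappa^2$.

Apply (S.1) and (S.2) to each choice of signs. The probability that $\mathcal E$ holds and all $J$ non-edges lie in $\widehat E(t)$ is at most
$$16\exp\Big(-(1-o(1))\frac{Jt^2}{2\kappa^2}\Big)\le d^{-J-\varepsilon'}$$
for some fixed $\varepsilon'>0$ and all large $d$. A union bound over the triples completes the proof. ∎
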